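\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\SR}{\textsc{Stable Roommates}\xspace}
\newcommand{\SM}{\textsc{Stable Marriage}\xspace}
\newcommand{\ESR}{\textsc{Egalitarian Stable Roommates}\xspace}
\newcommand{\SRB}{\textsc{Min-Block-Pair Stable Roommates}\xspace}
\newcommand{\SRA}{\textsc{Min-Block-Agents Stable Roommates}\xspace}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\sloppy

\title{How fast can roommates be satisfied?}
\author{Claude}
\date{Autonomous unpublished manuscript}
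\maketitle

\begin{abstract}
In the \SR problem, $n$ agents rank one another, possibly with ties and omissions, and we look for a matching in which no two agents would rather be together. The \emph{egalitarian cost} of a matching is the sum of the ranks that the agents give to their partners. Chen, Hermelin, Sorge, and Yedidsion (ICALP 2018) showed how to find a stable matching of cost at most~$\gamma$ in $\gamma^{O(\gamma)}\cdot n^3(\log n)^3$ time. They asked whether this running time is tight and whether the problem has a polynomial kernel.

We answer both questions in the negative. Our main result is a deterministic algorithm that runs in $3^{\gamma/2+o(\gamma)}\cdot n^3\log n$ time, which is $O(1.733^\gamma\cdot n^3\log n)$. Under the Exponential Time Hypothesis, the exponent must be linear in~$\gamma$. A polynomial kernel would imply $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, even for bipartite instances. We also show that minimizing the number~$\beta$ of blocking pairs is W[1]-hard with respect to~$\beta$ for strict lists of length at most three. The previous bound was five, and length two is solvable in polynomial time.
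\end{abstract}

\section{Introduction}\label{sec:intro}

We determine more precisely the parameterized complexity of two optimization variants of \SR. We first recall the problems and what is known about them.

\paragraph*{\SM and \SR.}
In both problems, each agent has a preference list over some of the other agents. Two agents \emph{block} a matching if each strictly prefers the other to its current situation, and a matching is \emph{stable} if no two agents block it. In \SM the agents form two sides, and a stable matching always exists~\cite{GS62}. \SR drops the two sides, and existence is no longer guaranteed. It can be decided in polynomial time for strict lists~\cite{Irving85}, but is NP-complete to decide when the lists have ties~\cite{Ronn90}. Manlove's book~\cite{Manlove13} surveys the area.

\paragraph*{Optimization variants.}
When there are many stable matchings, one wants a good one. When there are none, one wants a matching that is nearly stable. Chen, Hermelin, Sorge, and Yedidsion~\cite{CHSY18} studied one problem of each kind, with the objective value as the parameter.

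\subparagraph*{Egalitarian optimal stable matchings.}
\ESR asks for a stable matching of egalitarian cost at most~$\gamma$. It is NP-hard even without ties~\cite{Feder92}. For strict lists, Chen et al.\ gave an $O(2^\gamma n^2)$-time algorithm and a kernel of size~$O(\gamma^2)$. Their main theorem is that the problem stays fixed-parameter tractable when ties are allowed. The arXiv version states this theorem with the factor $2^{O(\gamma^3)}$, but its proof yields the better running time $\gamma^{O(\gamma)}\cdot n^3(\log n)^3$. We know of no later improvement. Their paper ends with two questions: Is this running time tight? Is there a polynomial kernel in the presence of ties?

\subparagraph*{Matchings with few blocking pairs.}
\SRB asks for a matching with at most $\beta$ blocking pairs. For strict lists it can be solved in $n^{O(\beta)}$ time~\cite{ABM05}. Bir\'o, Manlove, and McDermid~\cite{BMM12} showed that it is polynomial-time solvable for strict lists of length at most two and NP-hard for length at most three. Chen et al.~\cite{CHSY18} proved W[1]-hardness with respect to~$\beta$ for length at most five, and this is still the bound quoted in recent work~\cite{CRS25,GKM26}. Chen, Roy, and Simola~\cite{CRS25} showed that, for lists of unbounded length, even approximating the optimum within any computable function of~$\beta$ is W[1]-hard. Gupta et al.~\cite{GJRSZ20} obtained W[1]-hardness with short lists for a different problem, in which a matching of prescribed size is required.

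\paragraph*{Our contributions.}
Our main result makes the dependence on~$\gamma$ single-exponential, with a base smaller than two.

\begin{theorem}\label{thm:main}
\ESR with ties and incomplete lists can be solved deterministically in $3^{\gamma/2}\cdot\gamma^{O(\sqrt\gamma)}\cdot n^3\log n$ time, and hence in $O(1.733^\gamma\cdot n^3\log n)$ time.
\end{theorem}

The algorithm orients each acceptable pair to specify which of its two agents is allowed to prefer the other to its own partner. Once an orientation is fixed, what remains is a weighted matching problem. A uniformly random orientation already succeeds with probability at least $2^{-\gamma}$. To do better, we cut each list into \emph{segments} and orient the pairs according to random priorities of the segments. This raises the success probability to $\Omega(3^{-\gamma/2})$. We then remove the randomness without increasing the base. No smaller base is possible for a family of orientations that captures all solutions (Proposition~\ref{prop:triangles}).

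Our second result rules out a polynomial kernel. It also shows that Theorem~\ref{thm:main} is optimal up to the constant in the exponent, assuming the Exponential Time Hypothesis (ETH). For non-bipartite instances, this running time bound was already observed in~\cite{CHSY18}.

\begin{theorem}\label{thm:kernel}
Even on bipartite instances, \ESR with ties has no polynomial kernel with respect to~$\gamma$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, and no $2^{o(\gamma)}n^{O(1)}$-time algorithm unless the ETH fails.
\end{theorem}

Finally, we find the exact list length at which \SRB becomes W[1]-hard.

\begin{theorem}\label{thm:bp}
For strict lists of length at most three, \SRB is W[1]-hard with respect to~$\beta$. Unless the ETH fails, it has no $f(\beta)\cdot n^{o(\beta)}$-time algorithm on such instances for any computable function~$f$.
\end{theorem}

The same holds for the number of blocking agents (Corollary~\ref{cor:ba}). Table~\ref{tab:results} compares the old and new results.

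\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
 & Chen et al.~\cite{CHSY18} & This paper\\
\midrule
Egalitarian cost $\gamma$, with ties\\
\quad Running time & $\gamma^{O(\gamma)}\cdot n^3(\log n)^3$ & $O(1.733^\gamma\cdot n^3\log n)$ [Thm.~\ref{thm:main}]\\
\quad Polynomial kernel & open & no, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [Thm.~\ref{thm:kernel}]\\[1ex]
Blocking pairs $\beta$, no ties & W[1]-hard, length $\le5$ & W[1]-hard, length $\le3$ [Thm.~\ref{thm:bp}]\\
Blocking agents $\eta$, no ties & W[1]-hard, length $\le5$ & W[1]-hard, length $\le3$ [Cor.~\ref{cor:ba}]\\
\bottomrule
\end{tabular}
\caption{Previous and new results. ``Length'' refers to the preference lists.}\label{tab:results}
\end{table}

Several ideas come from earlier work. The plan of discarding edges by random separation~\cite{CCC06} and then computing a minimum-cost matching is that of Chen et al.~\cite{CHSY18}. Miyazaki and Tamaki~\cite{MT26} also reduce stability with ties to a family of matching problems. They obtain a maximum-size stable marriage in time single-exponential in the number of agents. Our probability estimate combines the random-order proof of the Caro--Wei bound (see~\cite{AS16}) with Harris's inequality~\cite{Harris60}, and is related to the independence covering lemma of Lokshtanov et al.~\cite{LPSSZ20}. The derandomization follows the scheme of Naor, Schulman, and Srinivasan~\cite{NSS95}, to which we add a pessimistic estimator in the sense of Raghavan~\cite{Raghavan88}. The sources of our two reductions are named where they are used.

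\section{Definitions and notations}\label{sec:defi}

Let $V$ be a set of $n$ agents. Each agent~$u$ has a set $V_u\subseteq V\setminus\{u\}$ of acceptable agents and a weak order $\succeq_u$ on~$V_u$, its \emph{preference list}. We write $\succ_u$ for strict preference and $\sim_u$ for a tie. The \emph{acceptability graph} $G=(V,E)$ joins two agents if each accepts the other, and $N(u)$ denotes the neighborhood of~$u$ in~$G$. An instance is \emph{bipartite} if $G$ is.

For a matching $M\subseteq E$, let $M(u)$ be the partner of~$u$, with $M(u)=\bot$ if there is none. Every agent strictly prefers each acceptable agent to~$\bot$. We say that $u$ \emph{desires}~$v$ under~$M$ if $v\in N(u)$ and $v\succ_u M(u)$. A \emph{blocking pair} consists of two agents who desire each other, and $M$ is \emph{stable} if it has no blocking pair.

As in~\cite{CHSY18}, we set $\rank_u(v)=|\{x\in V_u\mid x\succ_u v\}|$ and $\rank_u(\bot)=|V_u|$. The \emph{egalitarian cost} of~$M$ is
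\[
\gamma(M)=\sum_{u\in V}\rank_u(M(u)).
\]
An agent~$u$ desires at most $\rank_u(M(u))$ agents, which gives the following.

\begin{observation}\label{obs:desires}
At most $\gamma(M)$ ordered pairs $(u,v)$ are such that $u$ desires~$v$ under~$M$.
\end{observation}

For parameterized complexity and the ETH we refer to Cygan et al.~\cite{Cygan15}. We use two algorithmic results as black boxes.

\begin{proposition}[see \cite{Gabow90}]\label{prop:matching}
In an $n$-vertex graph with edge costs, one can find a minimum-cost perfect matching, or report that no perfect matching exists, in $O(n^3)$ time.
\end{proposition}

\begin{proposition}[{\cite{AYZ95,NSS95}; see \cite[Section~5.6]{Cygan15}}]\label{prop:hash}
Let $X$ be a set of $N\ge2$ elements and let $r\ge2$. In $r^{O(1)}N\log N$ time one can compute $r^{O(1)}\log N$ maps $X\to\{0,\dots,r^2-1\}$ such that each subset of at most $r$ elements is mapped injectively by one of them.
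\end{proposition}

\section{Minimizing the egalitarian cost}\label{sec:egal}

Section~\ref{sec:orient} reduces the problem to finding a suitable orientation of~$G$. Section~\ref{sec:segments} describes the algorithm for Theorem~\ref{thm:main}, and Section~\ref{sec:derand} constructs the family of priority functions that it uses. Section~\ref{sec:lower} contains the lower bounds.

\subsection{Warm-up: Random orientations}\label{sec:orient}

A matching~$M$ \emph{complies} with an orientation~$O$ of~$G$ if, whenever $u$ desires~$v$, the edge $\{u,v\}$ is directed from $u$ to~$v$. Such a matching is stable, because no edge has both directions.

\begin{lemma}\label{lem:orient}
Given an orientation~$O$ of~$G$, one can find in $O(n^3)$ time a matching of minimum egalitarian cost among those that comply with~$O$, or report that none complies.
\end{lemma}

\begin{proof}
A matching~$M$ complies with~$O$ if and only if $M(u)\succeq_u v$ for every arc $v\to u$. Call an agent \emph{bound} if it has an incoming arc. Call an edge $\{u,w\}$ \emph{allowed} if $w\succeq_u v$ for all arcs $v\to u$, and $u\succeq_w v$ for all arcs $v\to w$. Then $M$ complies with~$O$ if and only if it uses only allowed edges and covers all bound agents.

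Take two copies of the graph on~$V$ formed by the allowed edges. In both copies, give $\{u,w\}$ the cost $\rank_u(w)+\rank_w(u)$. For each agent~$u$ that is not bound, join the two copies of~$u$ by an edge of cost~$2|V_u|$. A perfect matching of this graph induces two complying matchings $M_1,M_2$ with the same unmatched agents, and its cost is $\gamma(M_1)+\gamma(M_2)$. Conversely, every complying matching~$M$ yields a perfect matching of cost $2\gamma(M)$. Hence both halves of a minimum-cost perfect matching are optimal, and Proposition~\ref{prop:matching} applies.
\end{proof}

Let $M$ be stable with $\gamma(M)\le\gamma$. By Observation~\ref{obs:desires}, compliance prescribes the direction of at most $\gamma$ edges. By stability, no edge is prescribed both directions. So $M$ complies with a uniformly random orientation with probability at least~$2^{-\gamma}$. This already gives a randomized $O(2^\gamma n^3)$-time algorithm.

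\subsection{Orienting by segments}\label{sec:segments}

An agent that desires one member of a tie desires all of them, so the edges of a tie should not be oriented independently. Consecutive agents in a strict part of a list can also be treated together, as follows.

\begin{construction}\label{con:segments}
Fix an agent~$u$. Its \emph{tiers} are the classes of $\sim_u$ on $N(u)$, ordered from best to worst. Cut the sequence of tiers in front of every tier of size at least two, and call the nonempty pieces \emph{runs}. A run thus consists of a \emph{leading} tier followed by zero or more singleton tiers. Only the first run can have a leading tier of size one. If it does, call the agent in that tier the \emph{head} of~$u$ and set this tier aside.

Within each run, group the remaining tiers into consecutive pairs, starting from the best. The last tier may stay alone. The union of each group is a \emph{segment of}~$u$. Segments of different agents are regarded as different objects. If $v\in N(u)$ is not the head of~$u$, then $\sigma_u(v)$ denotes the segment of~$u$ that contains~$v$.
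\end{construction}

For example, the list $1\succ2\succ3\succ4\succ5\sim6\succ7\succ8$ has head~$1$ and segments $\{2,3\}$, $\{4\}$, $\{5,6,7\}$, and $\{8\}$. Every segment is either one tier, or one tier together with the singleton tier that follows it.

The first statement of the next lemma is the observation behind the first phase of Irving's algorithm~\cite{Irving85}.

\begin{lemma}\label{lem:segments}
Let $M$ be a stable matching and let $u$ be an agent that desires exactly $r$ agents. For a segment~$\sigma$ of~$u$, let $d_\sigma$ be the number of members of~$\sigma$ that $u$ desires.
\begin{enumerate}
\item[(a)] If $u$ has a head, then the head does not desire~$u$.
\item[(b)] If $d_\sigma>0$, then no member of~$\sigma$ desires~$u$.
\item[(c)] The product of $d_\sigma+1$ over all segments~$\sigma$ of~$u$ is at most $3^{r/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\{v\}$ is a singleton tier of~$u$ and that $u$ desires all agents in earlier tiers. Then either $M(u)=v$ or $u$ desires~$v$. In both cases $v$ does not desire~$u$, in the second case by stability. This proves~(a).

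If $d_\sigma>0$, then $u$ desires the whole first tier of~$\sigma$ and all earlier tiers. By stability, no member of that first tier desires~$u$. If $\sigma$ has a second tier, it is a singleton to which the previous paragraph applies. This proves~(b).

For~(c), consider a run in which $u$ desires exactly $\rho\ge1$ agents. It suffices to show that the segments of this run contribute a factor of at most $3^{\rho/2}$. Let $a$ be the size of the leading tier. The desired agents fill an initial sequence of the tiers of the run. We use the inequalities
\[
x+1\le3^{x/2}\quad\text{for integers }x\ge2,\qquad\qquad 2x\le3^{x/2}\quad\text{for integers }x\ge4.
\]
Below, $i\ge0$ is an integer and $\varepsilon\in\{0,1\}$.
\begin{itemize}
\item If $a=1$, the leading tier is the head. Write $\rho=1+2i+\varepsilon$. The contribution is $3^i2^\varepsilon\le3^{i+(1+\varepsilon)/2}=3^{\rho/2}$.
\item If $a\ge2$ and $\rho=a$, the contribution is $a+1\le3^{\rho/2}$.
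\item If $a\ge2$ and $\rho>a$, write $\rho=a+1+2i+\varepsilon$. The contribution is $(a+2)2^\varepsilon3^i$. The two inequalities give $a+2\le3^{(a+1)/2}$ and $2(a+2)\le3^{(a+2)/2}$. So the contribution is at most $3^{\rho/2}$ for both values of~$\varepsilon$.\qedhere
\end{itemize}
\end{proof}

Let $\mathcal S$ be the set of the segments of all agents, so that $|\mathcal S|\le n^2$. A \emph{priority function} $f\colon\mathcal S\to\Z$ defines an orientation~$O_f$ as follows.
\begin{itemize}
\item If $v$ is the head of~$u$, direct $\{u,v\}$ from $u$ to~$v$. If each is the head of the other, choose either direction.
\item If neither is the head of the other, direct the edge from $u$ to~$v$ when $f(\sigma_u(v))<f(\sigma_v(u))$. If the two values are equal, choose either direction.
\end{itemize}

We describe the requirements on~$f$ by a small digraph. A \emph{pattern} on a set~$X$ is a digraph~$D$ with vertex set~$X$ in which no vertex has both an incoming and an outgoing arc. Its \emph{weight} is
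\[
w(D)=\prod_{x\in X}\bigl(\deg^+_D(x)+1\bigr).
\]
A function $f\colon X\to\Z$ \emph{satisfies}~$D$ if $f(s)<f(t)$ for every arc $(s,t)$.

\begin{lemma}\label{lem:pattern}
For every stable matching~$M$ there is a pattern~$D_M$ on~$\mathcal S$, with at most $\gamma(M)$ arcs and weight at most $3^{\gamma(M)/2}$, such that $M$ complies with $O_f$ whenever $f$ satisfies~$D_M$.
\end{lemma}

\begin{proof}
Suppose that $u$ desires~$v$. By Lemma~\ref{lem:segments}(a) applied to~$v$, agent~$u$ is not the head of~$v$. If $v$ is the head of~$u$, then every $O_f$ therefore directs the edge from $u$ to~$v$. Otherwise both $\sigma_u(v)$ and $\sigma_v(u)$ exist, and we put the arc $(\sigma_u(v),\sigma_v(u))$ into~$D_M$. By construction, $M$ complies with $O_f$ if $f$ satisfies all these arcs.

A segment~$\sigma$ of an agent~$u$ has out-degree~$d_\sigma$. It has an incoming arc only if one of its members desires~$u$. Hence $D_M$ is a pattern by Lemma~\ref{lem:segments}(b). The two bounds follow from Observation~\ref{obs:desires} and Lemma~\ref{lem:segments}(c).
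\end{proof}

We will see that a random function satisfies a pattern~$D$ with probability at least $1/(2w(D))$. The next lemma, proved in Section~\ref{sec:derand}, is a deterministic substitute for this fact.

\begin{lemma}\label{lem:family}
Let $X$ be a set of $N\ge2$ elements, and let $k\ge2$ and $W\ge1$ be integers. In $W\cdot k^{O(\sqrt k)}\cdot N\log N$ time one can list $W\cdot k^{O(\sqrt k)}\cdot\log N$ functions $X\to\Z$ such that every pattern on~$X$ with at most $k$ arcs and weight at most~$W$ is satisfied by one of them.
\end{lemma}

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A preference profile with ties and incomplete lists, and an integer $\gamma\ge0$.}
Compute the heads and the set $\mathcal S$ of segments by Construction~\ref{con:segments}\;
Add unused elements to $\mathcal S$, if necessary, so that $|\mathcal S|\ge2$\;
$\mathcal F\leftarrow$ the functions of Lemma~\ref{lem:family} for $X=\mathcal S$, $k=\max\{\gamma,2\}$, and $W=\lceil3^{\gamma/2}\rceil$\;
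\ForEach{$f\in\mathcal F$}{
  Apply Lemma~\ref{lem:orient} to $O_f$\;
  \lIf{this yields a matching $M$ with $\gamma(M)\le\gamma$}{\Return{$M$}}
}
\textbf{reject}\;
\caption{Finding a stable matching of egalitarian cost at most $\gamma$.}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main}. A returned matching has cost at most~$\gamma$ and complies with an orientation, so it is stable. Conversely, let $M^*$ be stable with $\gamma(M^*)\le\gamma$. By Lemmas~\ref{lem:pattern} and~\ref{lem:family}, some $f\in\mathcal F$ satisfies $D_{M^*}$, and $M^*$ complies with~$O_f$. For this~$f$, Lemma~\ref{lem:orient} yields a matching of cost at most~$\gamma(M^*)$.

The loop has $3^{\gamma/2}\gamma^{O(\sqrt\gamma)}\log n$ iterations, each taking $O(n^3)$ time. The same total bound covers the construction of~$\mathcal F$. The second bound in the theorem follows from $\sqrt3<1.733$.
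\end{proof}

\subsection{Derandomization}\label{sec:derand}

We now prove Lemma~\ref{lem:family}. The arcs of a pattern may share endpoints in a complicated way, so its constraints do not split into independent parts. We therefore fix the function piece by piece and track a potential. A piece that has to be taken from a large set of candidates will increase the potential by a correspondingly large factor. As the potential is at most one, this bounds the total number of candidates.

\subparagraph*{Shrinking the ground set.}
Let $p$ be a prime with $4k^2\le p\le8k^2$. We identify $\Z_p$ with $\{0,\dots,p-1\}$, ordered as integers. A pattern with at most $k$ arcs has at most $2k$ non-isolated vertices. One of the maps of Proposition~\ref{prop:hash}, with $r=2k$, is injective on them. It turns the pattern into a pattern on~$\Z_p$ with the same number of arcs and the same weight.

It is therefore enough to list, in $W\cdot k^{O(\sqrt k)}$ time, a family of functions $\Z_p\to\Z_p$ that works for $X=\Z_p$. Composing its members with the maps of Proposition~\ref{prop:hash} then proves Lemma~\ref{lem:family}.

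\subparagraph*{The potential.}
Let $D$ be a pattern on~$\Z_p$ with at most $k$ arcs. A \emph{source} is a vertex of positive out-degree. For a source~$s$ and a partial function~$g$ from $\Z_p$ to~$\Z_p$, let $\pi_s(g)$ be the probability that a uniformly random total extension of~$g$ satisfies all arcs leaving~$s$. Define
\[
\Phi(g)=\prod_{s\text{ source}}\pi_s(g).
\]
For a total function~$g$, the value $\Phi(g)$ is $1$ if $g$ satisfies~$D$ and $0$ otherwise.

\begin{lemma}\label{lem:potential}
We have $\Phi(\emptyset)\ge1/(2w(D))$. If $I\subseteq\Z_p$ is disjoint from the domain of~$g$ and $h\colon I\to\Z_p$ is uniformly random, then $\E[\Phi(g\cup h)]\ge\Phi(g)$.
\end{lemma}

\begin{proof}
A source~$s$ of out-degree~$d$ has
\[
\pi_s(\emptyset)=\frac1p\sum_{y=0}^{p-1}\Bigl(\frac yp\Bigr)^d\ge\int_0^{1-1/p}z^d\,dz=\frac{(1-1/p)^{d+1}}{d+1}.
\]
The numbers $d+1$ sum to at most $2k$ over all sources, and $(1-1/p)^{2k}\ge1-2k/p\ge1/2$. This proves the first statement.

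By induction, it suffices to prove the second statement for $I=\{x\}$. Let $\varphi_s(y)$ be the value of $\pi_s$ after extending~$g$ by $x\mapsto y$. For uniformly random~$y$ we have $\E[\varphi_s(y)]=\pi_s(g)$. If $x$ is a source, it has no incoming arc. Then only $\varphi_x$ depends on~$y$, and equality holds.

Otherwise, every $\varphi_s$ is nonnegative and nondecreasing in~$y$. Any two such functions $\varphi,\psi$ obey Chebyshev's sum inequality $\E[\varphi\psi]\ge\E[\varphi]\,\E[\psi]$, and their product is again nonnegative and nondecreasing. Repeated application gives $\E[\prod_s\varphi_s]\ge\prod_s\pi_s(g)=\Phi(g)$.
\end{proof}

Taking $g=\emptyset$ and $I=\Z_p$ gives the success probability $1/(2w(D))$ announced above.

\subparagraph*{Candidates for one piece.}
Set
\[
m=\lceil\sqrt k\rceil,\qquad P=p^m,\qquad \ell=\lceil\log_2P\rceil,\qquad L=2(\ell+1).
\]
Let $\mathcal Q$ be the set of the $P$ polynomials over~$\Z_p$ of degree less than~$m$, viewed as functions $\Z_p\to\Z_p$. The values of a uniformly random member of~$\mathcal Q$ at any $m$ distinct points are independent and uniform. Call an interval $I\subseteq\Z_p$ \emph{light} for~$D$ if the degrees of its elements in~$D$, counting both incoming and outgoing arcs, sum to at most~$m$.

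\begin{lemma}\label{lem:local}
In $k^{O(\sqrt k)}$ time one can compute sets $H_0,\dots,H_\ell\subseteq\mathcal Q$ with $|H_j|\le2^jk^{O(1)}$ that have the following property. Let $D$ be any pattern on~$\Z_p$ with at most $k$ arcs. Let $I$ be an interval that is light for~$D$ or has only one element. Let $g$ be defined exactly on the elements to the left of~$I$, with $\Phi(g)>0$. Then there are an index~$j$ and a function $h\in H_j$ with
\[
\Phi(g\cup h|_I)\ge\frac{2^j}{L}\,\Phi(g).
\]
\end{lemma}

\begin{proof}
Write $F(h)=\Phi(g\cup h|_I)/\Phi(g)$ for $h\in\mathcal Q$. We first show that, for light intervals, the function~$F$ has a short description.

A source contributes the factor~$1$ to~$F$ unless it lies in~$I$ or has an out-neighbor in~$I$. Call the sources of the latter two kinds \emph{relevant}. If $I$ is light, at most $m$ arcs have an endpoint in~$I$, so at most $m$ sources are relevant. The \emph{record} of $(D,I,g)$ consists of the endpoints of~$I$ and, for each relevant source~$s$, the following data:
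\begin{itemize}
\item the element $s$, and the value $g(s)$ if it is defined;
\item the minimum of $g$ over the out-neighbors of~$s$ to the left of~$I$, if there are any;
\item the list of the out-neighbors of~$s$ in~$I$;
\item the number of out-neighbors of~$s$ to the right of~$I$.
\end{itemize}
The lists have total length at most~$m$. A record is thus a string of $O(m)$ symbols from an alphabet of size~$O(p)$. We can enumerate, without knowing~$D$, a set of $R=p^{O(m)}$ well-formed strings that includes all records.

The record determines~$F$. Indeed, suppose that $s$ has value~$a$, that the smallest value already assigned to an out-neighbor is~$b$ (with $b=\infty$ if there is none), and that $c$ out-neighbors are unassigned. Then $\pi_s$ equals $((p-1-a)/p)^c$ if $a<b$, and $0$ otherwise. If $s$ is unassigned, $\pi_s$ is the average of this expression over $a\in\Z_p$. So $\pi_s(g)$, $\pi_s(g\cup h|_I)$, and $F(h)$ can be computed exactly from the record and~$h$ in $p^{O(1)}$ time. We discard the strings for which a denominator $\pi_s(g)$ is zero.

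For each remaining string, sort $\mathcal Q$ by nonincreasing value of~$F$, breaking ties in a fixed way. Call the first $\lceil P/2^j\rceil$ members the \emph{$j$-top set} of the string. We build $H_j$ greedily so that it meets all $j$-top sets. Each of these sets contains at least a $2^{-j}$ fraction of~$\mathcal Q$. Hence some member of~$\mathcal Q$ lies in at least a $2^{-j}$ fraction of the sets that are not yet met. The greedy process therefore ends after at most $2^j\ln R+1$ steps. Finally, we add the $p$ constant functions to~$H_0$. This gives $|H_j|\le2^jk^{O(1)}$, and the whole computation takes $p^{O(m)}=k^{O(\sqrt k)}$ time.

It remains to verify the property. If $|I|=1$, then by Lemma~\ref{lem:potential} some constant function~$h$ has $F(h)\ge1$, and we take $j=0$.

Now let $I$ be light. Then $F(h)$ depends only on the values of~$h$ at the non-isolated elements of~$I$, of which there are at most~$m$. By Lemma~\ref{lem:potential}, the average of~$F$ over~$\mathcal Q$ is thus at least~$1$. Let $F_1\ge\dots\ge F_P$ be the values of~$F$ in sorted order. Since $\sum_iF_i\ge P$ and $\sum_{i=1}^P1/i\le\ell+1$, some index~$i$ has
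\[
F_i\ge\frac{P}{i(\ell+1)}.
\]
Let $j\ge0$ be the least integer with $P/2^j\le i$. Then $j\le\ell$ and $P/i\ge2^{j-1}$. The $j$-top set of the record lies among the first $i$ members of the sorted order, and it contains some $h\in H_j$. For this function, $F(h)\ge F_i\ge2^{j-1}/(\ell+1)=2^j/L$.
\end{proof}

\subparagraph*{Combining the pieces.}
\begin{proof}[Proof of Lemma~\ref{lem:family}]
As explained above, we may assume $X=\Z_p$. We make the following choices in all possible ways:
\begin{enumerate}
\item a partition of $\Z_p$ into $q\le4m+1$ intervals $I_1,\dots,I_q$, numbered from left to right;
\item indices $j_1,\dots,j_q\in\{0,\dots,\ell\}$ with $2^{j_1+\dots+j_q}\le2WL^q$;
\item functions $h_1\in H_{j_1},\dots,h_q\in H_{j_q}$.
\end{enumerate}
For each choice we list the function that agrees with $h_i$ on~$I_i$ for all~$i$. There are $k^{O(m)}$ partitions and $k^{O(m)}$ index sequences. For each admissible index sequence, the third step offers
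\[
\prod_{i=1}^q|H_{j_i}|\le2^{j_1+\dots+j_q}\,k^{O(q)}\le W\cdot k^{O(m)}
\]
choices. So the size of the family and the time to list it are both $W\cdot k^{O(\sqrt k)}$.

Let $D$ be a pattern with at most $k$ arcs and $w(D)\le W$. Partition $\Z_p$ from left to right, each time taking the longest light interval that starts at the first uncovered element. If that element alone is not light, take it as an interval by itself. The degrees in any two consecutive intervals sum to more than~$m$, while all degrees sum to at most $2k\le2m^2$. Hence the number $q$ of intervals satisfies $\lfloor q/2\rfloor\le2m$, that is, $q\le4m+1$.

Start with the empty function and apply Lemma~\ref{lem:local} to $I_1,\dots,I_q$ in turn. The potential is positive at the start by Lemma~\ref{lem:potential}, and it stays positive. We obtain indices $j_i$, functions $h_i\in H_{j_i}$, and a total function~$g$ with
\[
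1\ge\Phi(g)\ge\frac{2^{j_1+\dots+j_q}}{L^q}\,\Phi(\emptyset)\ge\frac{2^{j_1+\dots+j_q}}{2WL^q}>0.
\]
This shows that the index sequence is admissible, so $g$ is listed. It also shows that $\Phi(g)>0$, so $g$ satisfies~$D$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Every stable matching of cost at most~$\gamma$ complies with one of the orientations that Algorithm~\ref{alg:main} constructs. For families with this property, the base~$\sqrt3$ is optimal. This limits the method only, and does not exclude faster algorithms of another kind.

\begin{proposition}\label{prop:triangles}
For every positive multiple~$\gamma$ of four, there is an instance with $3^{\gamma/2}$ stable matchings of cost~$\gamma$, no two of which comply with the same orientation.
\end{proposition}

\begin{proof}
Take $\gamma/2$ disjoint triangles, and let every agent be indifferent between its two neighbors. The stable matchings are those with one edge in each triangle, and each has cost~$\gamma$. Two different ones leave different agents $u$ and~$v$ of some triangle unmatched. One of them requires the arc $u\to v$, and the other requires $v\to u$.
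\end{proof}

We turn to Theorem~\ref{thm:kernel}. We reduce from the satisfiability problem in which every clause has at most three literals and every variable occurs at most three times. This problem is NP-hard by a linear-size reduction from \textsc{3-SAT}~\cite{Tovey84}. By the sparsification lemma~\cite{IPZ01}, it therefore has no $2^{o(m)}$-time algorithm unless the ETH fails, where $m$ now denotes the number of clauses.

We encode a satisfying assignment as a path that avoids forbidden pairs, as in Gabow, Maheshwari, and Osterweil~\cite{GMO76}. Here the path is an augmenting path, and the forbidden pairs become blocking pairs. Ties allow many formulas to be placed side by side, with the unused ones costing nothing.

\begin{construction}\label{con:compose}
Let $\phi_1,\dots,\phi_t$ be formulas of the above kind, each with $m\ge1$ clauses. Set $\gamma=4m$. Create two agents $s_0$ and~$r_m$, which all formulas share. For each formula, create the following agents and edges separately.
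\begin{itemize}
\item For $1\le j<m$, two adjacent agents $r_j$ and $s_j$.
\item For each occurrence~$o$ of a literal in the $j$th clause, four agents $a_o,b_o,c_o,d_o$ and the edges of the path $s_{j-1},a_o,b_o,c_o,d_o,r_j$.
\item For any two occurrences $o,o'$ of complementary literals such that $o'$ is in an earlier clause than~$o$, a \emph{conflict edge} $\{d_o,a_{o'}\}$.
\end{itemize}
Call all these agents \emph{core} agents. For an agent~$v$, let $C(v)$ be the set of its neighbors along conflict edges. For an occurrence~$o$ in the $j$th clause, the preferences over core agents are
\[
a_o\colon\ \{b_o\}\cup C(a_o)\succ s_{j-1},\qquad\qquad d_o\colon\ \{c_o\}\cup C(d_o)\succ r_j,
\]
where the agents within a set are tied. Every other core agent is indifferent among its core neighbors.

Finally, give each core agent~$v$ its own $\gamma+1$ \emph{padding pairs} $\{e,e'\}$. The list of~$e$ is $e'\succ v$, the list of~$e'$ contains only~$e$, and $v$ ranks these agents~$e$ after all its core neighbors.
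\end{construction}

Call the agents $s_j,b_o,d_o$ \emph{left} and the agents $r_j,a_o,c_o$ \emph{right}. Every edge between core agents joins a left agent to a right agent. The padding only attaches pendant paths, so the instance is bipartite.

\begin{lemma}\label{lem:compose}
The instance of Construction~\ref{con:compose} has a stable matching of cost at most~$\gamma$ if and only if at least one of $\phi_1,\dots,\phi_t$ is satisfiable.
\end{lemma}

\begin{proof}
Let $M_0$ consist of all padding pairs, all pairs $\{a_o,b_o\}$ and $\{c_o,d_o\}$, and all pairs $\{r_j,s_j\}$ with $1\le j<m$. It covers every agent except $s_0$ and~$r_m$, and every covered agent has a partner of rank zero.

Suppose that $\phi_i$ has a satisfying assignment. For each~$j$, choose an occurrence $o_j$ of a true literal in its $j$th clause. The paths $s_{j-1},a_{o_j},b_{o_j},c_{o_j},d_{o_j},r_j$, joined by the edges $\{r_j,s_j\}$ of~$\phi_i$, form an augmenting path for~$M_0$. Let $M$ be the result of augmenting along it. Only the agents $a_{o_j}$ and $d_{o_j}$ have partners of positive rank. For each~$j$, these two ranks sum to $2+|C(a_{o_j})|+|C(d_{o_j})|\le4$, because a variable occurs at most three times. Hence $\gamma(M)\le\gamma$. A blocking pair would consist of two of these agents, and would thus be a conflict edge between two chosen occurrences. No such edge exists, since all chosen literals are true.

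Conversely, let $M$ be stable with $\gamma(M)\le\gamma$. The two agents of a padding pair are each other's unique first choice, so $M$ contains all padding pairs. Every core agent has a list longer than~$\gamma$ and must be matched. Hence $M$ is perfect, and $M\mathbin{\triangle}M_0$ contains an alternating path~$Q$ of core agents from $s_0$ to~$r_m$. The inner vertices of~$Q$ all belong to one formula~$\phi_i$, since formulas share only $s_0$ and~$r_m$.

Starting from~$s_0$, the path traverses edges of~$M$ from left to right and edges of~$M_0$ from right to left. For $o$ in the $j$th clause, its possible steps are therefore
\[
s_{j-1}\to a_o\to b_o\to c_o\to d_o\to r_j,\qquad r_j\to s_j\ \ (j<m),\qquad d_o\to a_{o'}\ \ (a_{o'}\in C(d_o)).
\]
Suppose that $Q$ uses a conflict edge. Let the first one lead from the $j$th clause to the $j'$th clause, where $j'<j$. At that point $Q$ has already visited~$r_{j'}$. But every sequence of steps from the $j'$th clause to~$r_m$ passes through~$r_{j'}$, a contradiction.

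So $Q$ passes through exactly one occurrence $o_j$ in each clause, and $M$ contains $\{s_{j-1},a_{o_j}\}$ and $\{d_{o_j},r_j\}$ for all~$j$. If $o_j$ and $o_{j'}$ were complementary for some $j'<j$, then $\{d_{o_j},a_{o_{j'}}\}$ would block~$M$. Hence all chosen literals can be made true at once, and $\phi_i$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Construction~\ref{con:compose} takes polynomial time, and $\gamma=4m$ does not depend on~$t$. By Lemma~\ref{lem:compose}, it is an OR-cross-composition, where two formulas count as equivalent if they have the same number of clauses. Bodlaender, Jansen, and Kratsch~\cite{BJK14} proved that if an NP-hard language OR-cross-composes into a parameterized problem, then that problem has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. This gives the first statement.

For $t=1$ the instance has $O(m^2)$ agents. A $2^{o(\gamma)}n^{O(1)}$-time algorithm would thus decide satisfiability in $2^{o(m)}$ time, contradicting the ETH.
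\end{proof}

\section{Minimizing the number of blocking pairs}\label{sec:bp}

We prove Theorem~\ref{thm:bp} by refining the reduction of Chen et al.~\cite{CHSY18}. From them we take the use of two odd cycles per color to select a vertex, and of a chain of agents to test its incident edges. In their construction, each agent of a cycle is also attached directly to a chain and to a triangle, which gives lists of length five. We move these attachments onto a path that hangs off the cycle, using the standard device of splitting an agent with a long list. The new edges could in principle be exploited as blocking pairs. This does not happen, because the cycles use up the whole budget.

In \textsc{Multi-Colored Independent Set} we are given a graph~$H$ whose vertices are partitioned into classes $U_1,\dots,U_k$. We ask for an independent set with one vertex from each class. The problem is W[1]-hard with respect to~$k$~\cite{FHRV09}, and has no $f(k)\cdot|V(H)|^{o(k)}$-time algorithm unless the ETH fails~\cite[Corollary~14.23]{Cygan15}. We may assume that no edge lies within a class. By duplicating vertices, we may also assume that each class has odd size at least three.

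\begin{construction}\label{con:bp}
Order each class cyclically, and let $v^+$ and $v^-$ be the successor and predecessor of a vertex~$v$. For a vertex~$v$ of degree~$\delta$ in~$H$, create the following agents:
\[
\begin{array}{ll@{\qquad\qquad}ll}
a_v\colon & a_{v^+}\succ a_{v^-}\succ c_v, & b_v\colon & b_{v^+}\succ b_{v^-}\succ y_v^\delta,\\[.5ex]
c_v\colon & a_v\succ d_v, & t_v^1\colon & e_v\succ t_v^2\succ t_v^3,\\[.5ex]
d_v\colon & c_v\succ x_v^0\succ e_v, & t_v^2\colon & t_v^3\succ t_v^1,\\[.5ex]
e_v\colon & d_v\succ t_v^1, & t_v^3\colon & t_v^1\succ t_v^2,\\[1.5ex]
x_v^0\colon & y_v^0\succ d_v, & y_v^\delta\colon & b_v\succ x_v^\delta,\\[.5ex]
x_v^i\colon & y_v^i\succ\bar x_v^i\succ y_v^{i-1}\quad(1\le i\le\delta), & y_v^i\colon & x_v^{i+1}\succ x_v^i\quad(0\le i<\delta).
\end{array}
\]
The entries $\bar x_v^i$ are defined as follows. Number the edges at each vertex from $1$ to its degree. If $\{u,v\}$ is the $i$th edge at~$v$ and the $i'$th edge at~$u$, then $\bar x_v^i=x_u^{i'}$ and $\bar x_u^{i'}=x_v^i$. We call $\{x_v^i,x_u^{i'}\}$ a \emph{test edge}.
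\end{construction}

All lists are strict and have length at most three. For each class~$U_j$, the agents $a_v$ with $v\in U_j$ form an odd cycle, and so do the agents~$b_v$. We call these $2k$ disjoint cycles the \emph{selection cycles}. Their edges are the only edges with both endpoints on selection cycles.

\begin{lemma}\label{lem:cycles}
For every matching~$M$, every selection cycle contains an edge that blocks~$M$.
\end{lemma}

\begin{proof}
Since the cycle is odd, one of its agents is not matched along it. Say this agent is~$a_v$; the case of~$b_v$ is the same. Then $a_v$ desires $a_{v^-}$. Also $a_{v^-}$ desires $a_v$, which is its first choice.
\end{proof}

\begin{lemma}\label{lem:bp-back}
If all blocking pairs of some matching~$M$ are edges of selection cycles, then $H$ has a multi-colored independent set.
\end{lemma}

\begin{proof}
From each class select a vertex~$v$ such that $a_v$ is not matched along its cycle. Fix a selected vertex~$v$, and let $\delta$ be its degree. We repeatedly use that no edge outside the selection cycles blocks~$M$.

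First, $M(a_v)=c_v$. Otherwise $a_v$ would be unmatched and would block with~$c_v$.

Second, $M(t_v^1)=e_v$. Indeed, if $t_v^1$ is unmatched, then $\{t_v^1,t_v^3\}$ blocks. If $M(t_v^1)=t_v^2$, then $\{t_v^2,t_v^3\}$ blocks. If $M(t_v^1)=t_v^3$, then $\{t_v^1,t_v^2\}$ blocks.

It follows that $e_v$ desires~$d_v$, so $d_v$ has a partner that it prefers to~$e_v$. As $c_v$ is taken, $M(d_v)=x_v^0$.

Now let $0\le i<\delta$ and suppose that $M(x_v^i)\ne y_v^i$, as we have just shown for $i=0$. Then $x_v^i$ desires~$y_v^i$, so $y_v^i$ must be matched to its first choice~$x_v^{i+1}$. In particular, $M(x_v^{i+1})\ne y_v^{i+1}$. By induction, $M(x_v^i)=y_v^{i-1}$ for all $1\le i\le\delta$. Thus every such $x_v^i$ desires~$\bar x_v^i$. If two selected vertices were adjacent, their test edge would block~$M$.
\end{proof}

\begin{lemma}\label{lem:bp-forward}
If $H$ has a multi-colored independent set~$S$, then some matching has exactly $2k$ blocking pairs, one on each selection cycle.
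\end{lemma}

\begin{proof}
We define a matching~$M$, writing $\delta$ for the degree of the vertex~$v$ at hand.
\begin{itemize}
\item For every vertex~$v$, take $\{e_v,t_v^1\}$ and $\{t_v^2,t_v^3\}$.
\item For $v\notin S$, take $\{c_v,d_v\}$, and $\{x_v^i,y_v^i\}$ for $0\le i\le\delta$.
\item For $v\in S$, take $\{a_v,c_v\}$, $\{d_v,x_v^0\}$, $\{y_v^\delta,b_v\}$, and $\{y_v^{i-1},x_v^i\}$ for $1\le i\le\delta$.
\item On each selection cycle, exactly one agent is now matched. Match the others in consecutive pairs along the cycle.
\end{itemize}

Consider a cycle edge $\{a_{v^-},a_v\}\notin M$. If $v\in S$, it blocks. If $v\notin S$, then $a_v$ is matched to its first choice $a_{v^+}$, and the edge does not block. The same holds for the agents~$b_v$. So each selection cycle has exactly one blocking edge.

For every other edge outside~$M$, we name an endpoint that does not desire the other endpoint.
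\begin{itemize}
\item For $\{t_v^1,t_v^2\}$ and $\{t_v^1,t_v^3\}$, agent $t_v^1$ has its first choice.
\item Let $v\notin S$. The agents $a_v$ and $b_v$ are matched along their cycles, which settles $\{a_v,c_v\}$ and $\{b_v,y_v^\delta\}$. The agents $d_v$ and $x_v^i$ have their first choices, which settles $\{d_v,x_v^0\}$, $\{d_v,e_v\}$, and $\{y_v^{i-1},x_v^i\}$.
\item Let $v\in S$. The agents $c_v$ and $y_v^i$ have their first choices, which settles $\{c_v,d_v\}$ and $\{x_v^i,y_v^i\}$. Agent $d_v$ prefers its partner $x_v^0$ to~$e_v$.
\item Since $S$ is independent, every test edge has an endpoint $x_v^i$ with $v\notin S$. That agent has its first choice.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
Apply Construction~\ref{con:bp}, which takes polynomial time, and set $\beta=2k$. If $H$ has a multi-colored independent set, then Lemma~\ref{lem:bp-forward} gives a matching with $\beta$ blocking pairs. Conversely, if a matching has at most $\beta$ blocking pairs, then by Lemma~\ref{lem:cycles} all of them lie on selection cycles, and Lemma~\ref{lem:bp-back} applies. Since $\beta$ is linear in~$k$, both lower bounds carry over.
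\end{proof}

\SRA asks for a matching in which at most $\eta$ agents belong to blocking pairs.

\begin{corollary}\label{cor:ba}
For strict lists of length at most three, \SRA is W[1]-hard with respect to~$\eta$, and has no $f(\eta)\cdot n^{o(\eta)}$-time algorithm unless the ETH fails.
\end{corollary}

\begin{proof}
Use the same instance with $\eta=4k$. The matching of Lemma~\ref{lem:bp-forward} has exactly $4k$ blocking agents. Conversely, by Lemma~\ref{lem:cycles} every matching has at least two blocking agents on each selection cycle. If it has at most $4k$ in total, then all of them lie on selection cycles. Every blocking pair is then an edge of such a cycle, and Lemma~\ref{lem:bp-back} applies.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

Allowing ties in \ESR keeps the running time single-exponential in the egalitarian cost, but it destroys the polynomial kernel under a standard assumption. For \SRB, W[1]-hardness begins at list length three, exactly where NP-hardness begins.

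The best base for \ESR remains unknown. By Proposition~\ref{prop:triangles}, an algorithm with a base below~$\sqrt3$ cannot cover all solutions by orientations. It would have to discard some solutions, or leave some of the stability constraints to the matching subroutine. Our kernel lower bound also leaves open whether the problem has a polynomial Turing kernel.

\end{document}
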